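\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cl}{\operatorname{cl}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\sm}{\setminus}
\newcommand{\mm}{\textsc{Min-Max $k$-Partition}}

\title{\textbf{Min-Max $k$-Partitions: \\ Reducing the Exponent from $O(k^2)$ to $k+O(1)$}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How quickly can a graph be split into $k$ nonempty parts so that the largest boundary of a part is as small as possible? The question goes back to Lawler, and it makes sense for hypergraphs and for every symmetric submodular function.

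Chandrasekaran and Chekuri solved the general problem in $n^{O(k^2)}$ time. When the \emph{sum} of the boundaries is minimized, graphs can be handled with exponent about $k$. For the maximum, the exponent has remained quadratic in $k$, even on graphs.

We give a deterministic algorithm for all symmetric submodular functions that runs in $k^{O(k^2)}n^{k+O(1)}$ time. Both factors are nearly optimal: $\Omega_k(n^{k-1})$ oracle queries are necessary, and the Exponential Time Hypothesis rules out time $2^{o(k^2)}n^{O(k)}$ on graphs. The algorithm cannot list all optimal partitions, because we also show that a graph can have $n^{\Omega(k^2)}$ of them. It searches only among undominated ones. To bound their number, we follow the approach of Gupta, Lee, and Li to minimum $k$-cuts, and use extremal set theory to turn an excess of candidates into a better partition.
\end{abstract}

\section{Introduction}

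In the \mm{} problem, we are given an $n$-element set $V$ and an evaluation oracle for a symmetric submodular function $f:2^V\to\mathbb R$. The task is to partition $V$ into nonempty sets $V_1,\dots,V_k$ minimizing $\max_j f(V_j)$. The main examples are the cut functions of weighted graphs and hypergraphs. Others include the connectivity function of a matroid and the cut-rank function of a graph. The case $k=2$ is symmetric submodular minimization~\cite{Que98}, so we assume $3\le k\le n$ throughout.

Lawler~\cite{Law73} considered the problem for hypergraphs in 1973. For graphs, an optimal partition is a $k$-approximate minimum $k$-cut, so it can be found in $n^{O(k^2)}$ time by enumerating such cuts~\cite{KS96}. Chandrasekaran and Chekuri~\cite{CC23} obtained the same running time for every symmetric submodular function. Their algorithm describes each part by $O(k)$ terminals, and guesses these for each of the $k$ parts.

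Much more is known for the min-sum objective on graphs, which is the minimum $k$-cut problem. There the exponent fell from $O(k^2)$~\cite{GH94} to $2k-2$~\cite{KS96}, then to $1.981k$~\cite{GLL19}, to $k$~\cite{GHLL22}, and recently to $k-1$~\cite{Vau26}. To our knowledge, no bound better than $n^{O(k^2)}$ has been proved for the min-max objective, even on graphs. \emph{Is the right exponent for \mm{} linear or quadratic in $k$?}

Most of the progress on $k$-cut came together with bounds on the number of optimal solutions. For the min-max objective, Beideman, Chandrasekaran, and Wang~\cite{BCW22} showed that a hypergraph has $n^{O(k^2)}$ optimal cut-sets. The best lower bound known to us is $n^{\Omega(k)}$. \emph{How many optimal partitions can there be?}

We answer both questions, and the two answers are different. A graph can have $n^{\Omega(k^2)}$ optimal partitions, but one of them can be found with exponent $k+O(1)$. Running times count oracle calls and arithmetic operations, and constants in $O(\cdot)$ are absolute unless a subscript says otherwise.

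\begin{theorem}[Algorithm]\label{thm:main}
\mm{} can be solved deterministically, for every symmetric submodular function, in time $k^{O(k^2)}n^{k+O(1)}$.
\end{theorem}

The algorithm rests on a count of the optimal partitions that are not wasteful. A $k$-partition $(V_j)$ is \emph{undominated} if no $k$-partition $(V_j')$ has $f(V'_j)\le f(V_j)$ for all $j$ with at least one inequality strict. We call $f$ \emph{strict} if
\begin{equation}\label{eq:strict}
f(A\sm B)+f(B\sm A)<f(A)+f(B)\qquad\text{whenever } A\cap B\ne\emptyset \text{ and } A\cup B\neq V.
\end{equation}
The cut function of a complete graph with positive weights is strict. Every symmetric submodular function becomes strict after an arbitrarily small perturbation.

\begin{theorem}[Extremal Result]\label{thm:count}
A strict symmetric submodular function has at most $n^{k-1}(k\log n)^{O(k^2)}$ undominated optimal $k$-partitions.
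\end{theorem}

This is tight up to the logarithmic factor: for $n\ge k^2$, the unweighted complete graph has $\binom n{k-1}$ such partitions. The next theorem shows that neither result can be improved by much.

\begin{theorem}[Lower Bounds]\label{thm:lower}\
\begin{enumerate}
\item For $n\ge k^2$, any randomized algorithm that solves \mm{} with probability at least $1/2$ makes at least $\frac12\binom n{k-1}-1$ oracle queries in the worst case.
\item For each fixed $k\ge 9$ and all large $n$, some connected weighted graph on $n$ vertices has $\Omega_k(n^{(k-2)\lfloor (k-5)/4\rfloor})$ optimal $k$-partitions, with distinct cut-sets. Its cut function can be made strict.
\item Unless the Exponential Time Hypothesis (ETH) fails, no algorithm solves \mm{} in $2^{o(k^2)}n^{O(k)}$ time, even on graphs with polynomially bounded integer weights.
\end{enumerate}
\end{theorem}

Thus, in the oracle model, the exponent of $n$ is $k$ up to an additive constant. Part~(3) shows that the factor depending on $k$ cannot be dropped: a running time of the form $n^{O(k)}$ would refute ETH.

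\subsection{Our Techniques}

We start from an idea of Gupta, Lee, and Li~\cite{GLL19}. If a graph has too many small cuts, then extremal set theory supplies a few of them whose Venn diagram has many regions, and these regions form a $k$-cut cheaper than the optimum. So small cuts are scarce, and an algorithm can afford to branch on them.

Two things change under the min-max objective. First, cost cannot be amortized over the regions, since every region must be cheap, including the one that is left over. Second, the cuts that can serve as a part are not scarce: there may be $n^{\Omega(k)}$ candidates for each part. We therefore apply the extremal argument to entire partitions rather than to single cuts.

Let $\mu$ be the optimum value, and call a set \emph{cheap} if its value is less than $\mu$. Fix one terminal in each part. The parts of an undominated partition are \emph{flats}: adding any non-terminals to one of them increases its value. The useful property of a flat is that intersecting with it does not increase the value of a set. Now suppose that $A_0,\dots,A_{k-1}$ are candidates for the same part, that each difference $A_a\sm A_{a+1}$ is cheap, and that the intersections $A_0\cap\dots\cap A_a$ strictly decrease. We call this a \emph{staircase}. Its successive intersections slice $V$ into $k$ cheap sets, which is impossible. It remains to find a staircase in every large family of partitions.

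\paragraph{A Simpler Case.}
Pretend that the difference of any two candidates for a part is cheap. Pick an element on which the partitions in the family disagree, and let $j$ be the part that contains it most often. Set aside one partition that puts it elsewhere, and keep only those that put it in part $j$. This retains a $1/k$ fraction of the family. After $k^2$ rounds some part $j$ has been chosen $k$ times, and the partitions set aside in those rounds form a staircase, in reverse order. So the family has at most $k^{k^2}$ members.

\paragraph{The General Case.}
Differences need not be cheap. If two parts are joined by a long path whose edges weigh about $0.6\mu$, their boundary can slide along the path, and the segment between two positions costs about $1.2\mu$. What we do know, from~\eqref{eq:strict}, is that \emph{one} of $A\sm B$ and $B\sm A$ is cheap. This says nothing when $A\subseteq B$, so we group the partitions by the sizes of their parts. Within a group, the two differences have the same size. We show that the rounds above can then be carried out while retaining a $1/O(k^4\log n)$ fraction of the family each time.

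Guessing both a terminal and a size for each part would give exponent $2k$. However, a part of size about $s$ has only $O(s)$ possible sizes, and it is hit by a pseudorandom list of $O(kn/s)$ terminals. The product is $O(kn)$ per part. Finally, the same count applies to partitions of any subset of $V$ containing the terminals. So the algorithm can simply assign the elements one at a time.

\paragraph{Connection to Unavoidable Traces.}
Balogh and Bollob\'as~\cite{BB05} proved that every large set system has a large trace consisting of singletons, of complements of singletons, or of a chain. The rounds above are the usual halving argument behind results of this kind. Our extremal theorem (Theorem~\ref{thm:staircase}) concerns partitions with prescribed part sizes, and it finds a pattern that also follows a given orientation of the pairs.

\subsection{Other Related Work}

The closest work is that of Chandrasekaran and Chekuri~\cite{CC23}. They also uncross many small cuts to obtain a better partition, an approach that goes back to Goldschmidt and Hochbaum~\cite{GH94}. Our Lemma~\ref{lem:helly} plays the role of their bound on the number of terminals per part. Lemma~\ref{lem:undominated} is the standard uncrossing of isolating cuts~\cite{DJPSY94}. Extending partial solutions in order of value is the method of Vazirani and Yannakakis~\cite{VY92} for listing cuts.

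For the min-sum objective, polynomial-time algorithms have been published for submodular functions with $k\le5$ and for symmetric ones with $k\le6$~\cite{LSX26}. Our arguments do not apply to that objective.

\paragraph{Approximation algorithms.}
If each part must contain a prescribed terminal, the problem on graphs becomes \textsc{Min-Max Multiway Cut}. Svitkina and Tardos~\cite{ST04} showed that it is NP-hard for four terminals, and Bansal et al.~\cite{BFKMNNS14} gave an $O(\sqrt{\log n\log k})$-approximation.

\paragraph{FPT algorithms.}
Chandrasekaran and Wang~\cite{CW21} showed that \mm{} on graphs is W[1]-hard with parameter $k$, and gave a parameterized approximation scheme for it.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation.}
A function $f$ is symmetric if $f(A)=f(V\sm A)$, and submodular if $f(A\cap B)+f(A\cup B)\le f(A)+f(B)$, for all $A,B\subseteq V$. Applying submodularity to $A$ and $V\sm B$ gives the non-strict form of~\eqref{eq:strict} for all $A,B$. We write $\mu$ for the optimum value of \mm{}, and put
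\[
L:=\lfloor\log_2 n\rfloor+1,\qquad M:=(8k^4L)^{k^2}.
\]
The minimizers of a submodular function over an interval $\{X:S\subseteq X\subseteq S'\}$ are closed under union and intersection. The smallest and largest minimizers can be computed in strongly polynomial time~\cite{IFF01,Sch00}.

\paragraph{Breaking Ties.}
The following lemma is proved in \S\ref{app:ties}.

\begin{lemma}\label{lem:ties}
For each symmetric submodular $f$ there is a strict symmetric submodular $\tilde f$ such that every optimal $k$-partition for $\tilde f$ is optimal for $f$. Using an oracle for $f$, we can in strongly polynomial time compare two values of $\tilde f$, and find the largest minimizer of $\tilde f$ over an interval.
\end{lemma}

Our algorithm accesses the function only through these two operations. Hence we assume that $f$ is strict from here through \S\ref{sec:algorithm}.

\paragraph{Flats.}
Let $t=(t_1,\dots,t_k)$ be distinct elements of $V$, called \emph{terminals}. A \emph{$j$-set} is a set that contains $t_j$ and no other terminal. A $j$-set $B$ is a \emph{$j$-flat} if $f(X)>f(B)$ for every $j$-set $X\supsetneq B$. For a $j$-set $S$, let $\cl_j(S)$ be the largest minimizer of $f$ among the $j$-sets containing $S$. It is a $j$-flat.

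\begin{lemma}\label{lem:flat}
Let $B$ be a $j$-flat.
\begin{enumerate}
\item If $E$ contains no terminal other than $t_j$, then $f(E\cap B)\le f(E)$, and the inequality is strict if $E\not\subseteq B$.
\item If $S\subseteq B$ is a $j$-set, then $\cl_j(S)\subseteq B$ and $f(\cl_j(S))\le f(B)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), the set $E\cup B$ is a $j$-set containing $B$. So $f(E\cup B)\ge f(B)$, strictly if $E\not\subseteq B$, and submodularity gives the claim. For (2), let $E=\cl_j(S)$. Both $B$ and $E\cap B$ are $j$-sets containing $S$, so both have value at least $f(E)$. By (1), $E\subseteq B$.
\end{proof}

\begin{lemma}\label{lem:undominated}
Let $(V_1,\dots,V_k)$ be undominated. For every choice of terminals with $t_j\in V_j$ for all $j$, each $V_j$ is a $j$-flat.
\end{lemma}
\begin{proof}
Suppose that $X=\cl_j(V_j)$ is larger than $V_j$. Replace $V_j$ by $X$, and replace $V_i$ by $V_i\sm X$ for $i\ne j$. Every part keeps its terminal, and $f(X)\le f(V_j)$.

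Consider any $i\neq j$ such that $V_i$ meets $X$; there is at least one. Since $k\ge3$, some terminal lies outside $V_i\cup X$. So~\eqref{eq:strict} gives
\[ f(V_i\sm X)+f(X\sm V_i)<f(V_i)+f(X). \]
The set $X\sm V_i$ is a $j$-set containing $V_j$, so $f(X\sm V_i)\ge f(X)$. Hence $f(V_i\sm X)<f(V_i)$, and the new partition dominates the old one.
\end{proof}

\paragraph{Guessing Terminals.}
A \emph{profile} is a tuple $s=(s_1,\dots,s_k)$ of powers of two in $[1,n]$ with $s_k\ge n/(2k)$. There are at most $L^k$ profiles. A $k$-partition \emph{has profile $s$} if $s_j\le|V_j|<2s_j$ for all $j$. Every $k$-partition has a profile once a largest part is listed last.

Fix a prime $p$ with $n\le p<2n$, and identify $V$ with a subset of $\mathbb Z_p$. A \emph{seed} is a pair $\sigma=(c,d)\in\mathbb Z_p^2$. For a profile $s$, put
\[ q_j:=\min\{p,\lceil 2kp/s_j\rceil\}\le 5kn/s_j. \]
Let $\cT(s,\sigma)$ consist of the tuples $t$ of distinct elements of $V$ such that, for each $j$, the element $t_j$ is one of $c,\,c+d,\,\dots,\,c+(q_j-1)d$. The next lemma is an instance of two-point sampling~\cite{CG89}, and is proved in \S\ref{app:seeds}.

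\begin{lemma}\label{lem:seeds}
Let $(V_1,\dots,V_k)$ have profile $s$. For at least one sixth of the seeds $\sigma$, some $t\in\cT(s,\sigma)$ has $t_j\in V_j$ for all $j$.
\end{lemma}

\section{A Bound for Partial Solutions}\label{sec:bound}

This section counts the partial solutions that our algorithm may have to examine. In \S\ref{sec:extremal-statement} we state the extremal theorem, which finds a staircase in every large family of partitions with equal part sizes. In \S\ref{sec:number} we show that a staircase of partial solutions would give a $k$-partition of value less than $\mu$.

\subsection{Extremal Set Bounds}\label{sec:extremal-statement}

A \emph{labeling} of a set $Y$ is a map $x:Y\to[k]$. We write $x_j:=x^{-1}(j)$, and call $(|x_1|,\dots,|x_k|)$ the \emph{size vector} of $x$.

\begin{definition}[Staircases]
Let $\cP$ be a family of labelings of $Y$. An \emph{orientation} of $\cP$ consists of binary relations $\to_1,\dots,\to_k$ on $\cP$ such that, for every $j$ and all distinct $x,y\in\cP$, at least one of $x\to_j y$ and $y\to_j x$ holds. A \emph{$j$-staircase} is a sequence $x^0,\dots,x^{k-1}$ in $\cP$ such that
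\[
x^a\to_j x^{a+1}\qquad\text{and}\qquad x^0_j\cap\dots\cap x^a_j\not\subseteq x^{a+1}_j\qquad\text{for } a=0,\dots,k-2.
\]
\end{definition}

\begin{theorem}[Unavoidable Staircases]\label{thm:staircase}
Let $|Y|\le n$, and let $\cP$ be a family of more than $M$ labelings of $Y$, all with the same size vector. Under every orientation, $\cP$ contains a $j$-staircase for some $j$.
\end{theorem}

The proof is in \S\ref{sec:extremal}. The hypothesis on sizes is needed. Consider the $n+1$ labelings of $[n]$ that give label $1$ to a prefix and label $2$ to the rest. If $x\to_j y$ means $x_j\subseteq y_j$, there is no staircase.

\subsection{Number of Partial Solutions}\label{sec:number}

Fix terminals $t$ and a set $Y\subseteq V$ containing them. We consider labelings $x$ of $Y$ with $x(t_j)=j$ for all $j$. Define
\[ A_j(x):=\cl_j(x_j),\qquad \val(x):=\max_j f(A_j(x)). \]
We call $x$ \emph{closed} if $A_j(x)\cap Y=x_j$ for all $j$. A closed labeling of all of $V$ is a $k$-partition, and $\val(x)$ is its objective value.

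\begin{lemma}\label{lem:restrict}
Let $(V_1,\dots,V_k)$ be an undominated optimal partition with $t_j\in V_j$ for all $j$. The labeling of $Y$ given by $x_j=V_j\cap Y$ is closed, and $\val(x)\le\mu$.
\end{lemma}
\begin{proof}
Each $V_j$ is a $j$-flat by Lemma~\ref{lem:undominated}. By Lemma~\ref{lem:flat}(2), we have $A_j(x)\subseteq V_j$ and $f(A_j(x))\le f(V_j)\le\mu$.
\end{proof}

\begin{theorem}[Few Closed Labelings]\label{thm:few}
For fixed $t$ and $Y$, at most $M$ closed labelings of $Y$ with value at most $\mu$ share any given size vector.
\end{theorem}
\begin{proof}
Let $\cP$ be the family of these labelings, and suppose that $|\cP|>M$. Define
\[ x\to_j y\quad\Longleftrightarrow\quad f\big(A_j(x)\sm A_j(y)\big)<\mu. \]
The sets $A_j(x)$ and $A_j(y)$ both contain $t_j$, both avoid the other terminals, and both have value at most $\mu$. By~\eqref{eq:strict}, the values of their two differences sum to less than $2\mu$. So these relations form an orientation, and Theorem~\ref{thm:staircase} gives a $j$-staircase $x^0,\dots,x^{k-1}$.

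Put $F_a:=A_j(x^a)$ and $B_a:=F_0\cap\dots\cap F_a$. The labelings are closed, so $F_a\cap Y=x^a_j$. Therefore
\[ B_0\supsetneq B_1\supsetneq\dots\supsetneq B_{k-1}\ni t_j. \]
It follows that the sets
\[ V\sm B_1,\quad B_1\sm B_2,\quad\dots,\quad B_{k-2}\sm B_{k-1},\quad B_{k-1} \]
form a partition of $V$ into $k$ nonempty parts. We bound their values using Lemma~\ref{lem:flat}(1).
\begin{itemize}
\item Since $F_0\not\subseteq F_1$, we have $f(V\sm B_1)=f(F_0\cap F_1)<f(F_0)\le\mu$.
\item The set $B_{k-1}$ is obtained by intersecting $B_1$ with $j$-flats, so $f(B_{k-1})\le f(B_1)<\mu$.
\item For $1\le a\le k-2$, we have $B_a\sm B_{a+1}=(F_a\sm F_{a+1})\cap F_0\cap\dots\cap F_{a-1}$. The set $F_a\sm F_{a+1}$ contains no terminal, so $f(B_a\sm B_{a+1})\le f(F_a\sm F_{a+1})<\mu$.
\end{itemize}
Every part has value less than $\mu$, contrary to the definition of $\mu$.
\end{proof}

We now sum over the terminals and the size vectors. Given $t$, list the elements of $V$ with the terminals first and the others in a fixed order. Let $Y_i(t)$ be the set of the first $i$ elements. For $k\le i\le n$, a \emph{state} of \emph{depth} $i$ is a triple $(s,t,x)$, where $s$ is a profile and $x$ is a closed labeling of $Y_i(t)$ with $|x_j|<2s_j$ for all $j$. Its value is $\val(x)$. Define
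\[ K:=10k^2\,(10kn)^{k-1}L^kM=n^{k-1}(k\log n)^{O(k^2)}. \]

\begin{corollary}\label{cor:states}
Fix a seed $\sigma$ and a depth $i$. There are at most $K$ states $(s,t,x)$ of depth $i$ with $t\in\cT(s,\sigma)$ and $\val(x)\le\mu$.
\end{corollary}
\begin{proof}
Fix one of the at most $L^k$ profiles $s$. There are at most $\prod_jq_j$ choices of $t$. The entries of the size vector sum to $i$, so it has at most $\prod_{j<k}2s_j$ possible values. Given these, there are at most $M$ choices of $x$, by Theorem~\ref{thm:few}. Finally, $2s_jq_j\le10kn$ for $j<k$, and $q_k\le5kn/s_k\le10k^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Take an undominated optimal partition, with a largest part listed last. By Lemmas~\ref{lem:seeds} and~\ref{lem:restrict}, for at least one sixth of the seeds it occurs among the states of depth $n$ counted in Corollary~\ref{cor:states}. Averaging over the seeds shows that there are at most $6K$ such partitions.
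\end{proof}

\section{The \texttt{MinMax} Algorithm}\label{sec:algorithm}

\subsection{The Algorithm Description}

The algorithm keeps a priority queue of states and always extends a state of least value. For this reason it does not need to know $\mu$. Computing the $k$ closures $A_j(x)$ gives both the value of a labeling and a test of whether it is closed.

\begin{algorithm}[h]
\caption{\texttt{MinMax}$(f,k)$}
\small
\textbf{Input}: a strict symmetric submodular function $f$ on $V$, and $3\le k\le n$.

\textbf{Output}: a $k$-partition minimizing $\max_jf(V_j)$.
\begin{algorithmic}[1]
\State $Q\gets$ an empty priority queue of states, ordered by value
\For{each profile $s$ and each $t\in\bigcup_\sigma\cT(s,\sigma)$}
  \State insert $(s,t,x)$ into $Q$, where $x$ labels only the terminals\label{line:root}
\EndFor
\Loop
  \State remove a state $(s,t,x)$ of least value from $Q$, and let $i$ be its depth
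  \If{$i=n$} \Return $(x_1,\dots,x_k)$\EndIf
  \For{$j\in[k]$}
    \State $x'\gets$ the extension of $x$ to $Y_{i+1}(t)$ that gives the new element label $j$
    \If{$x'$ is closed and $|x'_j|<2s_j$} insert $(s,t,x')$ into $Q$\EndIf
  \EndFor
\EndLoop
\end{algorithmic}
\end{algorithm}

The triples inserted on line~\ref{line:root} are states, because a $j$-set contains no terminal other than $t_j$.

\subsection{Correctness}

\begin{lemma}\label{lem:correct}
The queue is nonempty at the start of every iteration, and every state removed from it has value at most $\mu$.
\end{lemma}
\begin{proof}
Among the optimal partitions, choose one minimizing $\sum_jf(V_j)$. It is undominated. List a largest part last, and let $s$ be the profile. By Lemma~\ref{lem:seeds}, some $t$ considered with $s$ has $t_j\in V_j$ for all $j$.

By Lemma~\ref{lem:restrict}, the restrictions of this partition to $Y_k(t),\dots,Y_n(t)$ all give states of value at most $\mu$. The first is inserted on line~\ref{line:root}. When one of them is removed, either the next is inserted or the algorithm stops. So at the start of each iteration the queue contains a state of value at most $\mu$.
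\end{proof}

No state is inserted twice, since a state of depth greater than $k$ can be generated only from its restriction to the previous depth. Hence the algorithm stops. By Lemma~\ref{lem:correct}, it returns a $k$-partition of value at most $\mu$.

\subsection{Running Time}

There are $p^2<4n^2$ seeds, and each contributes at most $K$ initial states. By Lemma~\ref{lem:correct} and Corollary~\ref{cor:states}, at most $p^2nK$ states are removed from the queue. Each removal leads to at most $k^2$ closure computations and $k$ insertions. The total time is therefore
\[ K\cdot n^{O(1)}=n^{k+O(1)}(k\log n)^{O(k^2)}. \]
For every positive integer $a$ we have $(\ln n)^a\le a!\cdot n$. Taking $a=O(k^2)$ gives the bound $k^{O(k^2)}n^{k+O(1)}$. Together with Lemma~\ref{lem:ties}, this proves Theorem~\ref{thm:main}.

\section{The Extremal Problem}\label{sec:extremal}

We now prove Theorem~\ref{thm:staircase}. This section does not use submodularity. Throughout, $\cP$ is an oriented family of labelings of a set $Y$ with $|Y|\le n$. We assume that all its members have the same size vector, and that it contains no staircase. Our goal is to show that $|\cP|\le M$.

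\subsection{Warm-up}

One kind of staircase exists under every orientation. Its absence implies that any intersection is determined by a few sets.

\begin{lemma}\label{lem:helly}
For every $j$ and every nonempty $\cQ\subseteq\cP$, there is a subfamily $\cQ'\subseteq\cQ$ with $|\cQ'|\le k-1$ and $\bigcap_{y\in\cQ'}y_j=\bigcap_{y\in\cQ}y_j$.
\end{lemma}
\begin{proof}
Take a minimal nonempty $\cQ'$ with the same intersection, and suppose that $|\cQ'|\ge k$. By minimality, for each $y\in\cQ'$ there is an element that has label $j$ in every member of $\cQ'$ except $y$. Choose $k$ members of $\cQ'$. Every tournament has a directed Hamiltonian path, so we can order them as $x^0\to_j\dots\to_jx^{k-1}$. The elements just described show that this is a $j$-staircase.
\end{proof}

Define the distance $d(x,y)$ as the number of elements that $x$ and $y$ label differently, so that $d(x,y)=\sum_j|x_j\sm y_j|$. Lemma~\ref{lem:helly} implies that labelings close to $x$ must all differ from $x$ within one small set.

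\begin{corollary}\label{cor:support}
Let $x\in\cP$, and let $\cQ\subseteq\cP$ be nonempty with $d(x,y)\le D$ for all $y\in\cQ$. At most $k^2D$ elements are labeled differently from $x$ by some member of $\cQ$.
\end{corollary}
\begin{proof}
The elements in question that have label $j$ in $x$ form the set $x_j\sm\bigcap_{y\in\cQ}y_j$. By Lemma~\ref{lem:helly}, this set is a union of fewer than $k$ sets of the form $x_j\sm y_j$. Each of these has at most $D$ elements. Now sum over $j$.
\end{proof}

\subsection{Proof of the Extremal Theorem}

The main lemma builds one step of a staircase while retaining much of the family. It is the only place where we use the equality of the size vectors.

\begin{lemma}[One Step]\label{lem:step}
Let $\cP'\subseteq\cP$ have $N\ge2$ members. There exist $x\in\cP'$, a label $j$, and an element $v\notin x_j$ such that at least $N/(8k^4L)$ members $y\in\cP'$ satisfy both $v\in y_j$ and $y\to_jx$.
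\end{lemma}
\begin{proof}
Consider an unordered pair $\{x,y\}$ of distinct members of $\cP'$. Let $\Delta$ be the power of two with $\Delta\le d(x,y)<2\Delta$. Choose $j$ with $|x_j\sm y_j|\ge\Delta/k$. Since $|x_j|=|y_j|$, we also have $|y_j\sm x_j|\ge\Delta/k$. We are thus free to name the two labelings so that $y\to_jx$. Record the triple $(x,j,\Delta)$ for this pair.

There are $N(N-1)/2$ pairs and at most $NkL$ triples. So some triple $(x,j,\Delta)$ is recorded at least $(N-1)/(2kL)$ times. Let $\cQ$ be the family of the corresponding labelings $y$.

By Corollary~\ref{cor:support}, all the sets $y_j\sm x_j$ with $y\in\cQ$ lie inside one set of at most $2k^2\Delta$ elements. Each of them has at least $\Delta/k$ elements. Hence some element $v$ belongs to $y_j\sm x_j$ for at least
\[ \frac{|\cQ|}{2k^3}\ \ge\ \frac{N-1}{4k^4L}\ \ge\ \frac N{8k^4L} \]
members $y\in\cQ$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:staircase}]
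Suppose that $|\cP|>M=(8k^4L)^{k^2}$. Starting from $\cP_0:=\cP$, we can apply Lemma~\ref{lem:step} a total of $k^2$ times, since each family obtained has more than one member. This gives families $\cP_0\supseteq\cP_1\supseteq\dots\supseteq\cP_{k^2}$. For each $r\in[k^2]$, it also gives a labeling $z^r\in\cP_{r-1}$, a label $j_r$, and an element $v_r$ such that
\begin{equation}\label{eq:step}
v_r\in y_{j_r}\sm z^r_{j_r}\quad\text{and}\quad y\to_{j_r}z^r\qquad\text{for all }y\in\cP_r.
\end{equation}

Some label $j$ occurs in $k$ rounds, say $r_0>r_1>\dots>r_{k-1}$. Put $x^a:=z^{r_a}$. Fix $a\le k-2$, and let $r=r_{a+1}$. The labelings $x^0,\dots,x^a$ were chosen after round $r$, so they lie in $\cP_r$. By~\eqref{eq:step}, we have $x^a\to_jx^{a+1}$, and $v_r$ lies in $x^0_j\cap\dots\cap x^a_j$ but not in $x^{a+1}_j$. So $x^0,\dots,x^{k-1}$ is a $j$-staircase, a contradiction.
\end{proof}

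\section{Lower Bounds}

This section proves the three parts of Theorem~\ref{thm:lower}. We call $f(X)$ the \emph{load} of $X$.

\subsection{Number of Queries}

We use the standard device of hiding a single exceptional set. Let $f_0(X):=|X|\,|V\sm X|$. For a set $Z$ of size $k-1$, obtain $f_Z$ from $f_0$ by subtracting $1$ from the values of $Z$ and $V\sm Z$. For incomparable $A$ and $B$, the submodular inequality for $f_0$ has slack $2|A\sm B|\,|B\sm A|\ge2$. So $f_Z$ is symmetric and submodular.

Put $\beta:=(k-1)(n-k+1)$, which exceeds $n-1$. Since $n\ge k^2$, a largest part of any $k$-partition has between $k$ and $n-k+1$ elements. Its $f_0$-value is therefore at least $\beta$. Under $f_Z$, the partition into $V\sm Z$ and the singletons of $Z$ has value $\beta-1$. Any other partition has a largest part different from $Z$ and $V\sm Z$, and so has value at least $\beta$. Thus the algorithm must identify $Z$.

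Fix the random bits of an algorithm that makes at most $q$ queries, and follow its run on the answers of $f_0$. Each query distinguishes $f_0$ from $f_Z$ for at most one $Z$, and the output is correct for at most one further $Z$. For a uniformly random $Z$, the success probability is thus at most $(q+1)/\binom n{k-1}$. This proves part~(1).

\subsection{Number of Optimal Partitions}

Take a complete graph on \emph{hubs} $h_1,\dots,h_k$. The edge $h_1h_2$ has weight $k-3$, and the other edges have weight $1$. Attach the remaining $n-k$ vertices as leaves to $h_3,\dots,h_k$ by edges of weight $2$. Each of these hubs receives at least $m:=\lfloor(n-k)/(k-2)\rfloor$ leaves.

Suppose that some part of a $k$-partition contains $a\ge2$ hubs.
\begin{itemize}
\item If $a\le k-2$, its load is at least $a(k-a)\ge2k-4$.
\item If $a=k$, at least $k-1$ leaves lie outside it, so its load is at least $2k-2$.
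\item If $a=k-1$, at least $k-2$ leaves lie in parts without hubs. One of the two parts with hubs pays for at least half of these leaves. Its load is at least $(k-1)+(k-2)$.
\end{itemize}
If instead the hubs lie in distinct parts, the part of $h_1$ has load at least $2k-5$. So the optimum is at least $2k-5$.

Now let $\ell:=\lfloor(k-5)/4\rfloor$, and start with each hub in its own part, together with its leaves. Arrange $h_3,\dots,h_k$ in a cycle, and move any $\ell$ leaves of each of these hubs to the part of the next one. The parts $\{h_1\}$ and $\{h_2\}$ have load $2k-5$. The others have load $k-1+4\ell\le2k-6$. This gives at least $\binom m\ell^{k-2}$ optimal partitions, with distinct cut-sets.

Finally, add a tiny weight $\varepsilon>0$ between every two vertices, which makes the cut function strict. These partitions now have value $2k-5+\varepsilon(n-1)$, and the argument above shows that no partition does better. This proves part~(2).

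\subsection{Dependence on $k$}

Under ETH, \textsc{Vertex Cover} has no $2^{o(N)}$-time algorithm on $N$-vertex graphs of maximum degree $3$~\cite{IPZ01,JS99}. Let $\Gamma$ be such a graph, with $m$ edges and vertex cover number $\tau$. We want to decide whether $\tau\le\tau_0$. Set
\[ q:=\lceil\sqrt N\rceil,\qquad r:=10q+4,\qquad k:=2r,\qquad D:=4q,\qquad W:=4N+1. \]
Color $\Gamma$ properly with four colors, and split the color classes into groups of at most $q$ vertices. This gives a proper coloring $g:V(\Gamma)\to[r]$ in which each color is used at most $q$ times.

\paragraph{A Multiway Cut Instance.}
The graph $G_0$ has hubs $h_1,\dots,h_k$. It also has an \emph{item} $z_u$ for each vertex $u$ of $\Gamma$, and an item $z_e$ for each edge $e$. Each item has \emph{heavy} edges of weight $W$ to two hubs:
\begin{itemize}
\item $z_u$ is joined to $h_{g(u)}$ and $h_{r+g(u)}$;
\item $z_{uv}$ is joined to $h_{g(u)}$ and $h_{g(v)}$.
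\end{itemize}
Each hub meets at most $D$ heavy edges. We also add \emph{light} edges of weight $1$, from $z_u$ to $h_{r+g(u)}$ for each $u$, and from $z_u$ to $z_e$ whenever $u\in e$. Their total weight is $N+2m<W$.

Call a $k$-partition \emph{separating} if $h_i\in V_i$ for all $i$. We claim that the least weight cut by a separating partition is $W(N+m)+m+\tau$.

Every item cuts at least one heavy edge. If some item cuts both, the total already exceeds the claimed amount. Otherwise each item lies with one of its two hubs. Let $I:=\{u:z_u\in V_{g(u)}\}$. For each $u\in I$, the light edge from $z_u$ to $h_{r+g(u)}$ is cut. Each $z_e$ cuts at least one of its two light edges, and it cuts both if $e$ has no endpoint in $I$. So the light edges that are cut number at least
\[ |I|+m+|\{e:e\cap I=\emptyset\}|\ \ge\ m+\tau. \]
Equality holds if $I$ is a minimum vertex cover and each $z_e$ lies in $V_{g(u)}$ for an endpoint $u\in I$. This proves the claim. In this last partition, every part has load at most $B:=(D+1)W$.

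\paragraph{From the Sum to the Maximum.}
Consider each vector $b\in\{0,\dots,B\}^k$ with
\[ \textstyle\sum_ib_i\le2\big(W(N+m)+m+\tau_0\big). \]
Put $\rho_i:=(B-b_i)/(k-2)$ and $R:=\sum_i\rho_i\le2B$. Form $G_b$ from $G_0$ by joining every two hubs $h_i,h_j$ with an edge of weight $W+\rho_i+\rho_j$. Let
\[ \mu_b:=(k-1)W+R+B\le(k+3D+2)W. \]
The new edges at $h_i$ weigh $(k-1)W+(k-2)\rho_i+R=\mu_b-b_i$ in total. Hence a separating partition has value at most $\mu_b$ in $G_b$ exactly when each $V_i$ has load at most $b_i$ in $G_0$.

Next suppose that some part contains $a\ge2$ hubs. If $a\le k-2$, its load is at least $2(k-2)W$. If $a\ge k-1$, then at least $k-2$ parts have no hub. So at least $k-2-D$ items lie outside the part while both of their hubs lie inside it. In either case the load is at least $2(k-2-D)W$. This exceeds $\mu_b$, because $k>5D+6$. So every $k$-partition of value at most $\mu_b$ is separating, after renumbering its parts.

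The loads in $G_0$ sum to twice the weight of the cut edges. It follows that $\tau\le\tau_0$ if and only if, for some $b$, the optimum of $G_b$ is at most $\mu_b$. There are $2^{O(k\log k)}$ vectors $b$. Each $G_b$ has $n=O(k^2)$ vertices, and its weights become polynomially bounded integers when multiplied by $k-2$. Since $k^2=\Theta(N)$, an algorithm with running time $2^{o(k^2)}n^{O(k)}$ would decide $\tau\le\tau_0$ in time $2^{o(N)}$. This proves part~(3).

{\small
\begin{thebibliography}{BFK{$^+$}14}

\bibitem[BB05]{BB05}
J.~Balogh and B.~Bollob\'as.
Unavoidable traces of set systems.
\emph{Combinatorica}, 25, 2005.

\bibitem[BCW22]{BCW22}
C.~Beideman, K.~Chandrasekaran, and W.~Wang.
Counting and enumerating optimum cut sets for hypergraph $k$-partitioning problems for fixed $k$.
arXiv:2204.09178, 2022.

\bibitem[BFK{$^+$}14]{BFKMNNS14}
N.~Bansal, U.~Feige, R.~Krauthgamer, K.~Makarychev, V.~Nagarajan, J.~Naor, and R.~Schwartz.
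Min-max graph partitioning and small set expansion.
\emph{SIAM J. Comput.}, 43, 2014.

\bibitem[CC23]{CC23}
K.~Chandrasekaran and C.~Chekuri.
Min-max partitioning of hypergraphs and symmetric submodular functions.
\emph{Combinatorica}, 43, 2023. Preliminary version in SODA 2021.

\bibitem[CG89]{CG89}
B.~Chor and O.~Goldreich.
On the power of two-point based sampling.
\emph{J. Complexity}, 5, 1989.

\bibitem[CW21]{CW21}
K.~Chandrasekaran and W.~Wang.
Fixed parameter approximation scheme for min-max $k$-cut.
In \emph{IPCO}, pages 354--367, 2021.

\bibitem[DJP{$^+$}94]{DJPSY94}
E.~Dahlhaus, D.~Johnson, C.~Papadimitriou, P.~Seymour, and M.~Yannakakis.
The complexity of multiterminal cuts.
\emph{SIAM J. Comput.}, 23, 1994.

\bibitem[GH94]{GH94}
O.~Goldschmidt and D.~Hochbaum.
A polynomial algorithm for the $k$-cut problem for fixed $k$.
\emph{Math. Oper. Res.}, 19(1):24--37, 1994.

\bibitem[GHLL22]{GHLL22}
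A.~Gupta, D.~Harris, E.~Lee, and J.~Li.
Optimal bounds for the $k$-cut problem.
\emph{J. ACM}, 69, 2022.

\bibitem[GLL19]{GLL19}
A.~Gupta, E.~Lee, and J.~Li.
The number of minimum $k$-cuts: Improving the Karger--Stein bound.
In \emph{STOC}, 2019. arXiv:1906.00417.

\bibitem[IFF01]{IFF01}
S.~Iwata, L.~Fleischer, and S.~Fujishige.
A combinatorial strongly polynomial algorithm for minimizing submodular functions.
\emph{J. ACM}, 48, 2001.

\bibitem[IPZ01]{IPZ01}
R.~Impagliazzo, R.~Paturi, and F.~Zane.
Which problems have strongly exponential complexity?
\emph{J. Comput. System Sci.}, 63, 2001.

\bibitem[JS99]{JS99}
D.~Johnson and M.~Szegedy.
What are the least tractable instances of max independent set?
In \emph{SODA}, 1999.

\bibitem[KS96]{KS96}
D.~Karger and C.~Stein.
A new approach to the minimum cut problem.
\emph{J. ACM}, 43(4):601--640, 1996.

\bibitem[Law73]{Law73}
E.~Lawler.
Cutsets and partitions of hypergraphs.
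\emph{Networks}, 3, 1973.

\bibitem[LSX26]{LSX26}
Y.~Liu, K.~Shi, and C.~Xu.
A polynomial time algorithm for finding a minimum 5-partition of a submodular function.
arXiv:2611.21187, 2026.

\bibitem[Que98]{Que98}
M.~Queyranne.
Minimizing symmetric submodular functions.
\emph{Math. Program.}, 82:3--12, 1998.

\bibitem[Sch00]{Sch00}
A.~Schrijver.
A combinatorial algorithm minimizing submodular functions in strongly polynomial time.
\emph{J. Combin. Theory Ser. B}, 80, 2000.

\bibitem[ST04]{ST04}
Z.~Svitkina and \'E.~Tardos.
Min-max multiway cut.
In \emph{APPROX}, 2004.

\bibitem[Vau26]{Vau26}
T.~Vaughn.
Faster minimum $k$-cut II: Improved randomized and deterministic algorithms for weighted graphs.
arXiv:2609.27797, 2026.

\bibitem[VY92]{VY92}
V.~Vazirani and M.~Yannakakis.
Suboptimal cuts: Their enumeration, weight and number.
In \emph{ICALP}, 1992.

\end{thebibliography}}

\appendix
\section{Deferred Proofs}

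\subsection{Proof of Lemma~\ref{lem:ties}}\label{app:ties}

Let $c(X):=|X|\,|V\sm X|$ be the cut function of the complete graph, and put $\tilde f:=f+\varepsilon c$. Here $\varepsilon>0$ is small enough that $f(X)<f(X')$ implies $\tilde f(X)<\tilde f(X')$. The function $\tilde f$ is symmetric and submodular. It is strict because $f$ satisfies the non-strict form of~\eqref{eq:strict}, and
\[ c(A)+c(B)-c(A\sm B)-c(B\sm A)=2\,|A\cap B|\,|V\sm(A\cup B)|. \]
If one partition is strictly better than another under $f$, it remains so under $\tilde f$. Hence every optimal partition for $\tilde f$ is optimal for $f$.

The value of $\varepsilon$ is never needed. Comparing values of $\tilde f$ amounts to comparing the pairs $(f(X),c(X))$ lexicographically. To minimize $\tilde f$ over an interval, compute the smallest and largest minimizers $X_0$ and $X_1$ of $f$ over it. Any other minimizer $X$ of $f$ has $|X_0|<|X|<|X_1|$. Since $c$ is a strictly concave function of the size, $c(X)>\min\{c(X_0),c(X_1)\}$. So the largest minimizer of $\tilde f$ is $X_1$ if $c(X_1)\le c(X_0)$, and is $X_0$ otherwise. \qed

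\subsection{Proof of Lemma~\ref{lem:seeds}}\label{app:seeds}

Choose $(c,d)$ uniformly from $\mathbb Z_p^2$. The terms $c+id$, for $0\le i<p$, are uniform and pairwise independent.

Suppose that $q_j<p$. The number of indices $i<q_j$ with $c+id\in V_j$ has mean $q_j|V_j|/p\ge2k$, and its variance is at most its mean. By Chebyshev's inequality, it is zero with probability at most $1/(2k)$. If instead $q_j=p$, the terms cover $\mathbb Z_p$ unless $d=0$.

So the probability that some $V_j$ is missed is at most $\frac12+\frac1p\le\frac56$. When no part is missed, we can choose a term $t_j\in V_j$ for each $j$. These terms are distinct because the parts are disjoint. \qed

\end{document}
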